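\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newcommand{\pf}{\noindent{\em Proof:} }
\newcommand{\bbox}{\hfill$\Box$\medskip}
\newcommand{\kl}{\operatorname{kl}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\one}{{\bf 1}}

\title{\bf\Large Bounded couplings, H\"older inequalities and optimal concentration constants for occupancy models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bartroff, Goldstein and I\c{s}lak proved Poisson-type tail bounds for the number of counts in an occupancy model that reach a threshold $d$. Their general construction loses a factor of order $d$ in the exponent. Under a coupling condition that involves no log concavity, we remove this factor, strengthen the tails from Poisson to binomial, and obtain the best possible constant. In germ-grain models with independent germs we find the optimal constant for the volume covered $d$ times, and the asymptotically optimal constant for the number of grains having at least $d$ neighbors. We also show that the general result is out of reach of bounded size biased couplings.
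\end{abstract}

\section{Introduction}

The vertex degrees of a random graph and the contents of urns after a random allocation are examples of an {\em occupancy model}, a vector ${\bf M}=(M_\alpha)_{\alpha\in[m]}$ of integer valued counts indexed by $[m]=\{1,\dots,m\}$. Given weights $w_\alpha>0$ and integer thresholds $d_\alpha$, we study the concentration of
\[
Y_{ge}=\sum_{\alpha\in[m]}w_\alpha\one(M_\alpha\ge d_\alpha)
\quad\mbox{and}\quad
Y_{ne}=\sum_{\alpha\in[m]}w_\alpha\one(M_\alpha\ne d_\alpha).
\]
Write $W=\sum_\alpha w_\alpha$, $|{\bf w}|=\max_\alpha w_\alpha$ and $|{\bf d}|=\max_\alpha d_\alpha$. The mean of the variable $Y$ under discussion is denoted by $\mu$, and we assume $0<\mu<W$. Let
\[
\psi(x,y)=x\log(x/y)-x+y .
\]

Building on \cite{GG}, Arratia and Baxendale \cite{AB} proved that if $Y$ can be coupled to its size biased version $Y^s$ so that $Y^s\le Y+c$, then
\begin{equation}\label{poisson}
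\left.\begin{array}{ll}P(Y\ge y),& y\ge\mu\\ P(Y\le y),&0\le y\le\mu\end{array}\right\}
\le \exp\left(-\frac{\psi(y,\mu)}{c}\right).
\end{equation}
The main theorem of Bartroff, Goldstein and I\c{s}lak \cite[Theorem 2.1]{BGI} produces such couplings. For $Y_{ge}$ it assumes that each $M_\alpha$ is log concave with a smallest value $a_\alpha$, and that the laws of ${\bf M}$ given $M_\alpha=a$ and given $M_\alpha=a+1$ can be coupled so that at most $B$ other counts increase. The resulting constant is
\begin{equation}\label{old}
c=|{\bf w}|\left(B\max_\alpha(d_\alpha-a_\alpha)+1\right).
\end{equation}
The thresholds appear because a count is raised to its threshold one step at a time, and each step is charged in full.

Our aim is to remove this loss. We prove bounds of the form
\begin{equation}\label{mgf}
Ee^{\theta Y}\le\left(1+\frac{\mu}{W}(e^{c\theta}-1)\right)^{W/c}\quad\mbox{for all }\theta\in\mathbb R .
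\end{equation}
Expanding at $\theta=0$ gives $\Var Y\le c\mu(1-\mu/W)$, and Chernoff's argument gives
\begin{equation}\label{binomial}
\left.\begin{array}{ll}P(Y\ge y),& \mu\le y\le W\\ P(Y\le y),&0\le y\le\mu\end{array}\right\}
\le \exp\left(-\frac{\psi(y,\mu)+\psi(W-y,W-\mu)}{c}\right).
\end{equation}
Thus \eqref{mgf} yields \eqref{poisson} both for $Y$ and for the complementary sum $W-Y$, each with its own mean. The simplest form of our main result is as follows.

\begin{theorem}\label{thm:intro}
Suppose that the support of each $M_\alpha$ is an integer interval, and that whenever $a$ and $a+1$ lie in it, the laws of ${\bf M}$ given $M_\alpha=a$ and given $M_\alpha=a+1$ can be coupled so that the increases of the other counts total at most $B$. Then for all thresholds, $Y_{ge}$ satisfies \eqref{mgf} and \eqref{binomial} with
\[
c=|{\bf w}|(B+1).
\]
For every integer $B\ge0$ this constant is best possible, even for \eqref{poisson}.
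\end{theorem}

Our hypothesis bounds the total increase of the other counts, where \cite{BGI} bounds the number that increase. The two agree when counts rise by at most one at each step, as they do in every application of Theorem 2.1 of \cite{BGI} made there. Some such change is necessary (Proposition \ref{prop:jumps}). So is a change of method, since we show that \eqref{old} is optimal as a bound on $Y^s-Y$ (Proposition \ref{prop:sb}).

Our principal applications are to germ-grain models with independent germs. For unit weights and a common threshold $d$ they read as follows.
\begin{enumerate}
\item For the volume covered at least $d$ times by grains of volume at most $v$, the constant $dv$ of \cite{BGI} is replaced by $v$, which is optimal (Theorem \ref{thm:vol}).
\item For the number of unit balls that meet at least $d$ others, the constant $d(\kappa d+1)$ of \cite{BGI} is replaced by $\kappa(\sqrt d+3)^2+1$, where $\kappa$ is a packing number depending only on the dimension (Theorem \ref{thm:nbr}). No constant below $\kappa d+1$ is valid, so ours is asymptotically optimal as $d\to\infty$, uniformly in the dimension.
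\end{enumerate}

Theorem \ref{thm:intro} comes from a H\"older inequality for monotone functions of the counts. Its prototype is Finner's inequality \cite{Finner} for functions of independent variables, each variable being read by few of the functions; the corresponding tail bounds are in \cite{GLSS}. That inequality already covers degree counts in graphs with independent edges. It does not cover germ-grain models with a fixed number of germs, where each germ can affect every count. The device in our proof, showing that an extremal function is constant because its Lipschitz constant must contract, is taken from Caputo, M\"unch and Salez \cite{CMS}; it was developed for Brascamp--Lieb inequalities by Caputo and Salez \cite{CS}. We run it inside the cone of monotone functions, where decreases of counts cost nothing.

Section \ref{sec:main} proves the H\"older inequality and Section \ref{sec:app} applies it. Section \ref{sec:comp} establishes optimality and compares our bounds with those of other methods. An estimate for Poisson Binomial laws, needed for neighbor counts, is proved in the Appendix.

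\section{H\"older inequalities under bounded couplings}\label{sec:main}

Let ${\cal S}_\alpha\subset\mathbb Z$ be the support of $M_\alpha$. It may be infinite and may have gaps.

\begin{definition}
For $c>0$, the weighted counts have Property $(c,+)$ if for all $\alpha\in[m]$ and all consecutive points $a<b$ of ${\cal S}_\alpha$ there is a coupling of ${\bf N}\sim{\cal L}({\bf M}|M_\alpha=a)$ and ${\bf N}'\sim{\cal L}({\bf M}|M_\alpha=b)$ such that
\[
\sum_{\beta\in[m]}w_\beta(N'_\beta-N_\beta)^+\le c(b-a)\quad\mbox{almost surely.}
\]
They have Property $(c,\pm)$ if this holds with $|N'_\beta-N_\beta|$ in place of $(N'_\beta-N_\beta)^+$.
\end{definition}

The sum includes $\beta=\alpha$, so the hypothesis of Theorem \ref{thm:intro} implies Property $(c,+)$ with $c=|{\bf w}|(B+1)$.

\begin{theorem}\label{thm:holder}
Let $f_\alpha:{\cal S}_\alpha\to\mathbb R$, $\alpha\in[m]$, be bounded. Then
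\begin{equation}\label{holder}
E\exp\left(\frac1c\sum_{\alpha}w_\alpha f_\alpha(M_\alpha)\right)
\le\prod_{\alpha}\left(Ee^{f_\alpha(M_\alpha)}\right)^{w_\alpha/c}
\end{equation}
in each of the following cases.
\begin{enumerate}
\item Property $(c,+)$ holds, and the $f_\alpha$ are all nondecreasing or all nonincreasing.
\item Property $(c,\pm)$ holds.
\end{enumerate}
\end{theorem}

\pf Property $(c,+)$ passes from ${\bf M}$ to $-{\bf M}$, by using the pair $(-{\bf N}',-{\bf N})$. In Part 1 we may therefore take the functions to be nondecreasing. Adding constants, we may also assume that they take values in $[0,\tau]$ for some $\tau$. Let ${\cal C}$ be the set of all tuples $f=(f_\alpha)$ with values in $[0,\tau]$, required in Part 1 to be nondecreasing. Fix $c'>c$ and put
\[
F({\bf n})=\frac1{c'}\sum_\alpha w_\alpha f_\alpha(n_\alpha),\qquad
\Phi(f)=\log Ee^{F({\bf M})}-\frac1{c'}\sum_\alpha w_\alpha\log Ee^{f_\alpha(M_\alpha)} .
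\]
Under pointwise convergence ${\cal C}$ is compact and metrizable, and $\Phi$ is continuous by bounded convergence. Let $f$ maximize $\Phi$ on ${\cal C}$, and let $L\le\tau$ be the largest of the Lipschitz constants of the $f_\alpha$.

Let $a,b$ be consecutive points of ${\cal S}_\alpha$, in either order, with $f_\alpha(a)<f_\alpha(b)$. In Part 1 this forces $a<b$. We remain in ${\cal C}$ if we slightly raise the single value $f_\alpha(a)$, or slightly lower the single value $f_\alpha(b)$. Hence
\[
\frac{\partial\Phi}{\partial f_\alpha(x)}=\frac{w_\alpha}{c'}P(M_\alpha=x)
\left(\frac{E(e^{F({\bf M})}|M_\alpha=x)}{Ee^{F({\bf M})}}-\frac{e^{f_\alpha(x)}}{Ee^{f_\alpha(M_\alpha)}}\right)
\]
is nonpositive at $x=a$ and nonnegative at $x=b$. With ${\bf N},{\bf N}'$ the coupled counts given $M_\alpha=a$ and $M_\alpha=b$, it follows that
\[
f_\alpha(b)-f_\alpha(a)\le\log\frac{Ee^{F({\bf N}')}}{Ee^{F({\bf N})}} .
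\]
Now $f_\beta(N'_\beta)-f_\beta(N_\beta)$ is at most $L(N'_\beta-N_\beta)^+$ in Part 1, and at most $L|N'_\beta-N_\beta|$ in Part 2. In both cases $F({\bf N}')-F({\bf N})\le (c/c')L|b-a|$ almost surely, and so
\[
f_\alpha(b)-f_\alpha(a)\le (c/c')L|b-a| .
\]
Taking the supremum over $\alpha,a,b$ gives $L\le(c/c')L$, so $L=0$. Every $f_\alpha$ is then constant, and $\max_{\cal C}\Phi=0$. Let $c'\downarrow c$. \bbox

\begin{corollary}\label{cor:mgf}
Under Property $(c,+)$, $Y_{ge}$ satisfies \eqref{mgf} and \eqref{binomial}. Under Property $(c,\pm)$, so does $Y_{ne}$.
\end{corollary}

\pf Take $f_\alpha$ to be $c\theta$ times the relevant indicator, whose mean we denote by $p_\alpha$. The right side of \eqref{holder} is $\prod_\alpha(1+p_\alpha(e^{c\theta}-1))^{w_\alpha/c}$, and concavity of the logarithm gives \eqref{mgf}. \bbox

This proves Theorem \ref{thm:intro}, apart from optimality, which is shown in Section \ref{sec:sharp}.

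We also need a dual form. Write $D(Q\|P)$ for relative entropy, and recall that
\begin{equation}\label{DV}
E_Qh\le D(Q\|P)+\log E_Pe^h
\end{equation}
for bounded $h$. Let $\kl(q,p)=\psi(q,p)+\psi(1-q,1-p)$, and set
\begin{equation}\label{klpm}
\kl_\pm(q,p)=\sup_{\pm\theta\ge0}\left\{\theta q-\log(1-p+pe^\theta)\right\}=\kl(q,p)\one(\pm(q-p)>0).
\end{equation}
Both functions are convex in $q$, and their sum is $\kl$. A statement containing the subscript $\pm$ is asserted for each sign separately.

\begin{corollary}\label{cor:set}
Let $S$ be a random subset of a finite set with $P(|S|\le\kappa)=1$, and let $Q\ll P$. Then
\[
\sum_\alpha\kl_\pm\big(Q(\alpha\in S),P(\alpha\in S)\big)\le\kappa D(Q\|P).
\]
\end{corollary}

\pf With unit weights, the counts $\one(\alpha\in S)$ have Property $(\kappa,+)$ under any coupling. Apply \eqref{DV} to $h=\kappa^{-1}\sum_{\alpha\in S}\theta_\alpha$ with all $\theta_\alpha$ of one sign, bound $E_Pe^h$ by \eqref{holder}, and optimize each $\theta_\alpha$. \bbox

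The next lemma verifies our hypotheses when each ball occupies a set of urns. Its coupling is the one used for graphs and urns in \cite{BGI}.

\begin{lemma}\label{lem:sets}
Let $S_1,\dots,S_n$ be random subsets of $[m]$, each of total weight at most $v$, that are either independent or sampled uniformly without replacement from a fixed list. Then the counts $M_\alpha=\sum_j\one(\alpha\in S_j)$ have Properties $(v,+)$ and $(2v,\pm)$. If the sets are independent and each has at most one nonempty value, Property $(v,\pm)$ holds.
\end{lemma}

\pf Fix $\alpha$ and suppose first that the sets are independent. Let $\xi_j=\one(\alpha\in S_j)$. The laws of a vector of independent Bernoulli variables given that its sum is $a$, and given that it is $a+1$, can be coupled so that the second vector dominates the first (\cite{Efron}; see \cite[Lemma 2.4]{BGI}). The two vectors then differ at a single index $J$. Sample each set from its conditional law given its indicator, using the same set in both configurations when $j\ne J$. The second configuration arises from the first by replacing one set that misses $\alpha$ by one that contains it. This gives Properties $(v,+)$ and $(2v,\pm)$. Under the last hypothesis of the lemma the replaced set is empty, which gives Property $(v,\pm)$.

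Without replacement, given $M_\alpha=a$, the sample consists of $a$ uniformly chosen entries containing $\alpha$ and, independently, $n-a$ uniformly chosen entries missing $\alpha$. To pass to $a+1$, add a uniform unused entry of the first kind and delete a uniform used entry of the second. Again one set is replaced. \bbox

\section{Applications}\label{sec:app}

In this section all thresholds are positive integers. Each assertion of \eqref{mgf} carries with it the tail bounds \eqref{poisson} and \eqref{binomial}.

\subsection{Degree counts in random graphs}

Let $M_\alpha$ be the degree of vertex $\alpha$ in a random graph on $[m]$. Regarding each edge as a set of two vertices, Lemma \ref{lem:sets} and Corollary \ref{cor:mgf} give the following.

\begin{theorem}\label{thm:graph}
If the edges are present independently, with arbitrary probabilities, then $Y_{ge}$ and $Y_{ne}$ satisfy \eqref{mgf} with $c=2|{\bf w}|$. If a fixed number of edges is chosen uniformly from a given graph, they satisfy \eqref{mgf} with $c=2|{\bf w}|$ and $c=4|{\bf w}|$ respectively.
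\end{theorem}

For $Y_{ge}$ in the first model, the constant in \cite[Theorem 3.1]{BGI} is $|{\bf w}|(|{\bf d}|+1)$. As noted above, the first assertion also follows from \cite{Finner}.

\subsection{Germ-grain models}

Let the germs $U_1,\dots,U_m$ be independent points of $\mathbb R^\ell$, or of a flat $\ell$-dimensional torus, with arbitrary distributions. The grain $B_\alpha$ is the closed ball of radius $\rho_\alpha$ about $U_\alpha$.

\subsubsection{Volume of multiply covered regions}

Let $w(x)\ge0$ be integrable and let $d(x)$ be a measurable threshold function. Put $\nu(dx)=w(x)dx$, $W=\int w(x)dx$ and $M(x)=\sum_\alpha\one(x\in B_\alpha)$, and define
\[
Y_{ge}=\nu\{x:M(x)\ge d(x)\},\qquad Y_{ne}=\nu\{x:M(x)\ne d(x)\}.
\]

\begin{theorem}\label{thm:vol}
If $\nu(B_\alpha)\le v$ almost surely for every $\alpha$, then $Y_{ge}$ satisfies \eqref{mgf} with $c=v$, and $Y_{ne}$ satisfies \eqref{mgf} with $c=2v$.
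\end{theorem}

One may take $v$ to be $\sup w$ times the volume of the largest grain. For that choice, the constant for $Y_{ge}$ in \cite[Theorem 3.2]{BGI} is $v\sup_xd(x)$. The proof below makes no use of the shape of the grains.

\medskip
\pf Let $x_1,x_2,\dots$ be independent with law $\nu/W$, and independent of the germs. Let $\nu_N$ place mass $W/N$ at each of $x_1,\dots,x_N$. By the strong law and Fubini's theorem we can fix the sequence $(x_i)$ so that, almost surely in the germs,
\[
\nu_N(B_\alpha)\to\nu(B_\alpha)\ \mbox{ for all }\alpha,\qquad \nu_N\{x:M(x)\ge d(x)\}\to Y_{ge}.
\]
Fix $\varepsilon>0$. Let $S_\alpha=\{i\le N:x_i\in B_\alpha\}$ if $\nu_N(B_\alpha)\le v+\varepsilon$, and $S_\alpha=\emptyset$ otherwise. These sets are independent. By Lemma \ref{lem:sets} and Corollary \ref{cor:mgf}, the threshold count $Y_N$ they define, with weights $W/N$ and thresholds $d(x_i)$, satisfies \eqref{mgf} with $c=v+\varepsilon$. Almost surely no set is discarded for large $N$, so $Y_N\to Y_{ge}$ boundedly. Let $N\to\infty$ and then $\varepsilon\to0$. The proof for $Y_{ne}$ is the same, with Property $(2v+2\varepsilon,\pm)$. \bbox

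\subsubsection{Neighbor counts}

Now give the grains unit radius, write $u\sim u'$ when the unit balls about $u$ and $u'$ meet, and let
\[
M_\alpha=\sum_{\beta\ne\alpha}\one(U_\alpha\sim U_\beta).
\]
Let $\kappa$ be the largest number of pairwise nonadjacent points that are all adjacent to a common point. In $\mathbb R^\ell$ this is the constant $\kappa_1$ of \cite{BGI}, equal to $2$ on the line and $5$ in the plane, and on a torus it is no larger. We use nothing else about the geometry, so $\sim$ may be any reflexive, symmetric, measurable relation on a standard Borel space with $\kappa<\infty$.

\begin{theorem}\label{thm:nbr}
For the neighbor counts, $Y_{ge}$ satisfies \eqref{mgf} with
\[
c=|{\bf w}|\left(\kappa\big(\sqrt{|{\bf d}|}+3\big)^2+1\right).
\]
\end{theorem}

For a common threshold $d\ge6$ this is smaller than the constant $|{\bf w}|d(\kappa d+1)$ of \cite[Theorem 3.3]{BGI}, by a factor asymptotic to $d$.

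Moving one germ can raise arbitrarily many counts, so Theorem \ref{thm:holder} does not apply directly. We apply it instead to a random set of pairwise nonadjacent germs, those that precede all their neighbors in a random order. This is the set used to prove the Caro--Wei bound \cite{AS}. The selection favors small counts, and we shall have to undo that bias.

For a law $Q$ of a finite binary vector $\xi$ with sum $|\xi|$, and for $s>0$, let
\[
Z_s(Q)=E_Qs^{|\xi|},\qquad Q_s(\xi)=s^{|\xi|}Q(\xi)/Z_s(Q).
\]
If $P$ is a product law, so is $P_s$. Let $D_+(Q\|P)$ be the supremum of $E_Qh-\log E_Pe^h$ over nondecreasing functions $h$ of $|\xi|$, and define $D_-$ with nonincreasing functions. Put
\[
{\cal J}_\pm(Q,P)=\int_0^1sZ_s(Q)D_\pm(Q_s\|P_s)\,ds,\qquad
{\cal J}(Q,P)=\int_0^1sZ_s(Q)D(Q_s\|P_s)\,ds .
\]

Let $\mathbb P$ be the law of $(U_1,\dots,U_m)$, and let $\mathbb Q$ have a density with respect to $\mathbb P$ that is bounded away from zero and infinity. Denote by $P^\alpha$ and $Q^\alpha$ the conditional laws of $(\one(U_\alpha\sim U_\beta))_{\beta\ne\alpha}$ given $U_\alpha$, under $\mathbb P$ and $\mathbb Q$. They have the same support, and $P^\alpha$ is a product law.

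\begin{lemma}\label{lem:global}
We have
\[
\sum_\alpha E_{\mathbb Q}{\cal J}_\pm(Q^\alpha,P^\alpha)\le\kappa D(\mathbb Q\|\mathbb P)
\quad\mbox{and}\quad
\sum_\alpha E_{\mathbb Q}{\cal J}(Q^\alpha,P^\alpha)\le2\kappa D(\mathbb Q\|\mathbb P).
\]
\end{lemma}

\pf Work under $\mathbb Q$. Let $T_1,\dots,T_m$ be independent uniform variables on $(0,1)$, independent of the germs, and reveal the germs in decreasing order of $T$. Let ${\cal F}_\beta$ be generated by all the $T$'s and the germs revealed before $U_\beta$. Call $\alpha$ a {\em leader} if $U_\alpha$ is revealed before all its neighbors, and let $I_\beta$ be the set of leaders revealed before $U_\beta$. This set is ${\cal F}_\beta$-measurable and its germs are pairwise nonadjacent. So wherever $U_\beta$ falls, it is adjacent to at most $\kappa$ of them. With $p_\beta(u)=\mathbb P(U_\beta\sim u)$, put
\[
C^\pm_{\alpha\beta}=\one(\alpha\in I_\beta)\,\kl_\pm\big(\mathbb Q(U_\beta\sim U_\alpha|{\cal F}_\beta),\,p_\beta(U_\alpha)\big).
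\]
Corollary \ref{cor:set} bounds $\sum_\alpha C^\pm_{\alpha\beta}$ by $\kappa$ times the relative entropy of the conditional law of $U_\beta$ given ${\cal F}_\beta$, with respect to the law of $U_\beta$ under $\mathbb P$. Summing by the chain rule, as in the proof of Shearer's inequality, gives
\begin{equation}\label{budget}
\sum_{\alpha\ne\beta}E_{\mathbb Q}C^\pm_{\alpha\beta}\le\kappa D(\mathbb Q\|\mathbb P).
\end{equation}

Now fix $\alpha$. For $\beta\ne\alpha$ let $\xi_\beta=\one(U_\alpha\sim U_\beta)$, and let $R=\{\beta:T_\beta<T_\alpha\}$. Set $V_\beta=T_\beta/T_\alpha$ for $\beta\in R$, and $V_\beta=(T_\beta-T_\alpha)/(1-T_\alpha)$ otherwise. Condition on $U_\alpha$, on $T_\alpha=s$ and on all the $V_\beta$, and write $E'$ for the conditional expectation. Then $\xi$ has law $Q^\alpha$, and $R$ contains each $\beta\ne\alpha$ with probability $s$, independently over $\beta$ and independently of $\xi$. Order the indices by decreasing $V$, and let $\xi_{<\beta}$ denote the coordinates preceding $\beta$.

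The event $\{\alpha\in I_\beta\}$ occurs exactly when $R$ contains $\beta$ and all neighbors of $\alpha$. Given $\xi$, it has probability $s^{1+|\xi|-\xi_\beta}$. On this event $U_\alpha$ and $\xi_{<\beta}$ are determined by ${\cal F}_\beta$, since $\beta\in R$ and $V_\gamma>V_\beta$ imply $T_\gamma>T_\beta$. Fix a possible value $x$ of $\xi_{<\beta}$, write $p=p_\beta(U_\alpha)$, and let
\[
z_j=E'\big[s^{|\xi|-\xi_\beta};\ \xi_{<\beta}=x,\ \xi_\beta=j\big],\qquad j=0,1 .
\]
Thus $sz_j$ is the conditional probability of $\{\alpha\in I_\beta,\ \xi_{<\beta}=x,\ \xi_\beta=j\}$. We claim that
\begin{align}
E'[C^\pm_{\alpha\beta};\ \xi_{<\beta}=x]
&\ge s(z_0+z_1)\kl_\pm\left(\frac{z_1}{z_0+z_1},\,p\right)\nonumber\\
&\ge s(z_0+sz_1)\kl_\pm\left(\frac{sz_1}{z_0+sz_1},\,\frac{sp}{1-p+sp}\right).\label{onestep}
\end{align}
All terms vanish if $p\in\{0,1\}$. Otherwise the first inequality is Jensen's. The second holds because
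\[
(z_0+tz_1)\kl\left(\frac{tz_1}{z_0+tz_1},\frac{tp}{1-p+tp}\right)
=\min_{y>0}\big\{\psi(z_0,y(1-p))+t\psi(z_1,yp)\big\}
\]
is nondecreasing in $t>0$, while the order of the two arguments of $\kl$ does not depend on $t$.

Since $z_0+sz_1=Z_s(Q^\alpha)Q^\alpha_s(\xi_{<\beta}=x)$, summing \eqref{onestep} over $x$ and $\beta$ yields
\[
\sum_\beta E'C^\pm_{\alpha\beta}\ge sZ_s(Q^\alpha)\Sigma_\pm,\qquad
\Sigma_\pm=\sum_\beta E_{Q^\alpha_s}\kl_\pm\big(Q^\alpha_s(\xi_\beta=1|\xi_{<\beta}),P^\alpha_s(\xi_\beta=1)\big).
\]
The chain rule gives $\Sigma_++\Sigma_-=D(Q^\alpha_s\|P^\alpha_s)$. Also $\Sigma_\pm\ge D_\pm(Q^\alpha_s\|P^\alpha_s)$. To see this, for monotone $h$ write
\[
h-\log E_{P^\alpha_s}e^h=\sum_\beta\log\frac{E_{P^\alpha_s}(e^h|\xi_{<\beta},\xi_\beta)}{E_{P^\alpha_s}(e^h|\xi_{<\beta})}.
\]
As $P^\alpha_s$ is a product law, the term indexed by $\beta$ is $\theta\xi_\beta-\log(1-p'+p'e^\theta)$, where $p'=P^\alpha_s(\xi_\beta=1)$ and $\theta$ is a function of $\xi_{<\beta}$. Here $\theta\ge0$ for nondecreasing $h$ and $\theta\le0$ for nonincreasing $h$, so \eqref{klpm} applies to each term.

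Integrating over $V$, $s$ and $U_\alpha$, summing over $\alpha$ and using \eqref{budget} gives the first assertion. Adding \eqref{budget} for the two signs gives the second. \bbox

The selection bias is removed by the following lemma, which is proved in the Appendix.

\begin{lemma}\label{lem:local}
Let $P$ be a product law on binary vectors, let $Q$ have the same support, and let $A=\{|\xi|\ge d\}$ for an integer $d\ge1$. Then
\[
\kl_\pm(Q(A),P(A))\le\left(d+\tfrac52\sqrt d+3\right){\cal J}_\pm(Q,P)+\left(\tfrac85\sqrt d+3\right){\cal J}(Q,P).
\]
\end{lemma}

\noindent{\em Proof of Theorem \ref{thm:nbr}:} Write $Y=Y_{ge}$ and $X_\alpha=\one(M_\alpha\ge d_\alpha)$. Fix $\theta$, let $\pm$ be its sign, and take $d\mathbb Q/d\mathbb P=e^{\theta Y}/Ee^{\theta Y}$. Let $p_\alpha$ and $q_\alpha$ be the conditional means of $X_\alpha$ given $U_\alpha$ under $\mathbb P$ and $\mathbb Q$. Since
\[
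d+\tfrac52\sqrt d+3+2\left(\tfrac85\sqrt d+3\right)\le(\sqrt d+3)^2,
\]
Lemmas \ref{lem:global} and \ref{lem:local} give
\[
\sum_\alpha E_{\mathbb Q}\kl_\pm(q_\alpha,p_\alpha)\le\kappa\big(\sqrt{|{\bf d}|}+3\big)^2D(\mathbb Q\|\mathbb P).
\]
Let $\delta_\alpha$ be the relative entropy of the law of $U_\alpha$ under $\mathbb Q$ with respect to its law under $\mathbb P$. As $\mathbb P$ is a product, $\sum_\alpha\delta_\alpha\le D(\mathbb Q\|\mathbb P)$. By \eqref{klpm} and then \eqref{DV},
\begin{align*}
c\theta E_{\mathbb Q}X_\alpha&\le E_{\mathbb Q}\kl_\pm(q_\alpha,p_\alpha)+E_{\mathbb Q}\log(1-p_\alpha+p_\alpha e^{c\theta})\\
&\le E_{\mathbb Q}\kl_\pm(q_\alpha,p_\alpha)+\delta_\alpha+\log Ee^{c\theta X_\alpha}.
\end{align*}
Multiplying by $w_\alpha$ and summing, we find
\[
c\theta E_{\mathbb Q}Y\le cD(\mathbb Q\|\mathbb P)+\sum_\alpha w_\alpha\log Ee^{c\theta X_\alpha}.
\]
But $D(\mathbb Q\|\mathbb P)=\theta E_{\mathbb Q}Y-\log Ee^{\theta Y}$. Hence $c\log Ee^{\theta Y}\le\sum_\alpha w_\alpha\log Ee^{c\theta X_\alpha}$, and \eqref{mgf} follows as in Corollary \ref{cor:mgf}. \bbox

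\subsection{Multinomial and batch allocation}

Suppose that balls arrive in independent batches. Each batch puts one ball in each of at most $r$ distinct urns, chosen according to an arbitrary joint law. Lemma \ref{lem:sets} applies with $v=r|{\bf w}|$.

\begin{theorem}\label{thm:batch}
For batch allocation, $Y_{ge}$ satisfies \eqref{mgf} with $c=r|{\bf w}|$, and $Y_{ne}$ satisfies \eqref{mgf} with $c=2r|{\bf w}|$.
\end{theorem}

The multinomial model is the case $r=1$. There the constants are those of \cite[Theorem 3.4]{BGI}, but \eqref{binomial} also bounds the number of urns holding exactly $d$ balls in terms of its own mean, which may be far smaller than $EY_{ne}$.

\section{Comparisons}\label{sec:comp}

\subsection{Optimality of the constants}\label{sec:sharp}

Suppose that $Y$ equals $y$ with probability $\varepsilon$ and is zero otherwise. Then \eqref{poisson} requires $c\log(1/\varepsilon)\ge y(\log(1/\varepsilon)-1)$, which forces $c\ge y$ as $\varepsilon\to0$. Such variables occur in our models, for every common threshold $d$ in the case of $Y_{ge}$.
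\begin{enumerate}
\item In Theorem \ref{thm:intro}, take $B+1$ identical counts with equal weights and thresholds. Then $y=|{\bf w}|(B+1)$.
\item In Theorem \ref{thm:vol}, let $w$ be the indicator of a ball $A$ of volume $v$. Place $d-1$ grains on $A$, and let one more coincide with $A$ with probability $\varepsilon$ and miss it otherwise. For $Y_{ge}$ this gives $y=v$.

For $Y_{ne}$, let $w$ be the indicator of two disjoint such balls $A,A'$, and let $d=1$. Place one grain on $A$, and a second on $A$ with probability $\varepsilon$ and on $A'$ otherwise. Then $y=2v$. In particular, the constant $v$ stated for this statistic in \cite[Theorem 3.2]{BGI} should be doubled; the symmetric difference in its proof can have weight $2v$.
\item In Theorem \ref{thm:nbr}, use unit weights and put $d$ germs at each of $\kappa$ pairwise nonadjacent points adjacent to the origin. Let a last germ be at the origin with probability $\varepsilon$ and isolated otherwise. Then $y=\kappa d+1$.
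\end{enumerate}
In the last example the distances to the origin can be taken strictly less than $2$. All the geometric examples are then limits in law of models whose germs have positive densities, as is assumed in \cite{BGI}, so the lower bounds hold in that class too.

It is natural to ask whether Theorem \ref{thm:nbr} holds with exactly $\kappa d+1$. For general relations $\sim$ it does not, and the order $\sqrt d$ of our error term is correct up to a factor $\sqrt{\log d}$. Let $\sim$ be equality on $\{0,\dots,m\}$, so that $\kappa=1$. Let $U_\alpha=0$ with probability $\lambda/m$ and $U_\alpha=\alpha$ otherwise. As $m\to\infty$, $Y_{ge}$ converges, with all moments, to $N\one(N>d)$, where $N$ is Poisson with mean $\lambda$. The consequence $\Var Y\le c\mu$ of \eqref{mgf} becomes
\[
c\ge1+E(N|N\ge d)-\lambda P(N\ge d).
\]
Take $d$ large and $\lambda=d-\sqrt{2d\log d}$, so that $P(N\ge d)\le e^{-\psi(d,\lambda)}\le1/d$. The masses of $N$ decrease beyond $d$, and their successive ratios are $1-O(\sqrt{(\log d)/d})$ on $[d,d+\sqrt d]$. Every mass of ${\cal L}(N|N\ge d)$ is therefore $O(\sqrt{(\log d)/d})$, and $c-d$ is at least a constant multiple of $\sqrt{d/\log d}$. In Euclidean space, where $\kappa\ge2$, we do not know whether $\kappa d+1$ is the exact constant.

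\subsection{Size biased couplings}

For degree counts with unit weights and common threshold $d$, the constant \eqref{old} is $d+1$, while Theorem \ref{thm:graph} gives $2$. No better size bias coupling can narrow this gap.

\begin{proposition}\label{prop:sb}
For every $d\ge1$ there is a random graph with independent edges for which the number $Y$ of vertices of degree at least $d$ admits no coupling with $Y^s\le Y+c$ and $c<d+1$.
\end{proposition}

\pf Take a $d$-regular graph with no cycle of length at most $d$ \cite{ES}, having $m$ vertices and $n$ edges, and keep each edge with probability $p$. Then $\mu=mp^d$ and $P(Y^s=m)=p^{n-d}$. If $Y\ge m-d$, all missing edges lie within some set of $d$ vertices, and such a set spans at most $d-1$ edges. A coupling with $c<d+1$ would thus give
\[
p^{n-d}\le P(Y\ge m-d)\le\binom md p^{n-d+1},
\]
which is false for small $p$. \bbox

Next, the hypotheses of \cite[Theorem 2.1]{BGI}, which allow large jumps, do not by themselves give a constant independent of the thresholds.

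\begin{proposition}\label{prop:jumps}
For all large $m$ there are $m$ counts with uniform marginals, satisfying those hypotheses with $B=1$, and thresholds for which \eqref{poisson} with unit weights requires $c\ge m/100$.
\end{proposition}

\pf Let $n=m2^m$ and $x(k)=(2k-1-n)/n$. Give ${\bf M}$ the density
\[
\frac12+\frac14\prod_\alpha(1+x(k_\alpha))+\frac14\prod_\alpha(1-x(k_\alpha))
\]
with respect to the uniform law on $[n]^m$. The marginals are uniform. The conditional densities $\phi_a$ of the other counts given $M_\alpha=a$ satisfy $\phi_a\ge1/2$ and $|\phi_{a+1}-\phi_a|\le1/(4m)$. Write $\phi_{a+1}-\phi_a=\sum_{\beta\ne\alpha}g_\beta$ as a sum of martingale differences under the uniform law. Then $|g_\beta|\le1/(2m)$, and $g_\beta$ averages to zero over coordinate $\beta$. The measures with densities $1/(2m)$ and $1/(2m)+g_\beta$ can therefore be coupled so as to differ only in coordinate $\beta$. Add these couplings to the identity coupling of the remaining density $\phi_a-(m-1)/(2m)$. This couples $\phi_a$ and $\phi_{a+1}$ with at most one other count changing, and the couplings for successive $a$ can be glued on a common space.

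With thresholds $n/2+1$ we have $\mu=m/2$. With probability $1/4$ the indicators are drawn independently with mean $3/4$, so $P(Y_{ge}\ge2m/3)\ge1/8$ for large $m$. Now \eqref{poisson} requires $c\ge m\psi(2/3,1/2)/\log8\ge m/100$. \bbox

\subsection{Other methods}

Finner's inequality and the read-$k$ bounds \cite{Finner,GLSS} charge each independent variable for all the counts it could affect. Lemma \ref{lem:sets} charges it only for those it affects in a single outcome. Read-$k$ bounds have been extended to submodular and supermodular functions under negative dependence \cite{Dup}, and to limited independence \cite{SSV}, but with the same notion of reading. Negative association \cite{DR} already gives the bound for $Y_{ge}$ in Theorem \ref{thm:batch} when $r=1$; it can fail for larger batches and for overlapping grains.

The inequalities of \cite{CS} hold for arbitrary functions. By the example for $Y_{ne}$ in Section \ref{sec:sharp}, no inequality of that generality can give a constant below $2v$ for all the models of Theorem \ref{thm:vol}. Bounds on influences also lead to Chernoff and entropy inequalities for binary variables \cite{KKS,JPV}. These assume control after conditioning on many coordinates, whereas Theorem \ref{thm:holder} conditions on one and asks for an almost sure bound.

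The method of self-bounding functions \cite{MR} retains the threshold. For $d$-fold coverage, the losses caused by deleting each grain in turn can total $dY_{ge}$, which leads to a variance term $dv\mu$ in place of our $v\mu$. For Poisson input, concentration of the measure of the union of the grains is treated in \cite{GL}, and of edge and component counts of geometric graphs in \cite{BP,Bach}.

\appendix
\section{An estimate for Poisson Binomial laws}

We prove Lemma \ref{lem:local}. For $x,y>0$ and $a=\log(x/y)$ we have $\psi=\psi(x,y)=x(e^{-a}-1+a)$. Since $e^{-a}-1+a\ge a^2/2-a^3/6$, and the left side increases for $a\ge0$,
\begin{equation}\label{A1}
x\min(a,1)^2\le3\psi,\qquad x(a-1)\le\psi,\qquad\mbox{and}\quad xa^2\le2\psi\ \mbox{ if }a\le0 .
\end{equation}
We also have
\begin{equation}\label{A2}
|x-y|\le\sqrt{2\max(x,y)\psi},\qquad |x-y|\le\sqrt{2\min(x,y)\psi}+\psi .
\end{equation}
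The first follows from $\psi=\int_y^x(x-z)z^{-1}dz$. For $x\le y$ the second follows from $y-x=x|a|+\psi$ and \eqref{A1}. For $x>y$ it then follows from $\psi(y,x)\le\psi(x,y)$. Both extend to $x=0$ by continuity.

\begin{lemma}\label{lem:PB}
Let $P$ be a product law on binary vectors, let $M=|\xi|$ have mean $\lambda$, and let $d\ge1$ be an integer with $P(M\ge d)>0$.
\begin{enumerate}
\item If $P'$ is $P$ conditioned on $M$ lying in an interval, and $Q'\ll P'$, then $\psi(E_{Q'}M,E_{P'}M)\le D(Q'\|P')$.
\item $E_P(M-d|M\ge d)\le\sqrt d+(\lambda-d)^+$.
\item If $\lambda\ge d$, then $P(M\ge d)\ge1/2$.
\end{enumerate}
\end{lemma}

\pf Let $\pi$ be the mass function of $M$ under $P'$, and $\lambda'$ its mean, which we may assume positive. By Newton's inequalities, $(k+1)\pi(k+1)/\pi(k)$ is nonincreasing on the support of $\pi$. Thus $M^s-1$ is below $M$ in the likelihood ratio order, and
\begin{equation}\label{A3}
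E_{P'}[M\varphi(M)]\le\lambda'E_{P'}\varphi(M+1)\quad\mbox{for nondecreasing }\varphi .
\end{equation}
Taking $\varphi(k)={\rm sign}(t)e^{tk}$ and integrating in $t$ gives $\log E_{P'}e^{tM}\le\lambda'(e^t-1)$ for all real $t$. Part 1 follows from \eqref{DV} with $h=tM$.

For Part 2, let $x=E_P(M-d|M\ge d)$ and $\delta=(\lambda-d)^+$. Apply \eqref{A3} with $P'=P$ and $\varphi(k)=(k-d)^+$. With Jensen's inequality this gives $x^2+dx\le\lambda(x+1)$, so $x(x-\delta)\le d+\delta$. Hence $x\le\delta+\sqrt d$.

For Part 3, lower the success probabilities until the mean is $d$. By \cite{JS}, an integer mean of a sum of independent Bernoulli variables is also a median. \bbox

\noindent{\em Proof of Lemma \ref{lem:local}:} We may assume $0<P(A)<1$. The plan is to bound the derivative at $s=1$ of
\[
k(s)=Z_s(Q)\kl(Q_s(A),P_s(A)),
\]
apply that bound to $(Q_s,P_s)$, and integrate.

Let $M=|\xi|$, $A_1=A$ and $A_0=A^c$. For $i=0,1$ set
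\begin{gather*}
p_i=P(A_i),\quad q_i=Q(A_i),\quad a_i=\log(q_i/p_i),\quad m_i=E_P(M|A_i),\quad n_i=E_Q(M|A_i),\\
K_i=\psi(q_i,p_i),\qquad H_i=q_iD\big(Q(\cdot|A_i)\,\|\,P(\cdot|A_i)\big),\qquad K=K_0+K_1 .
\end{gather*}
Abbreviate $D=D(Q\|P)$ and $D_\pm=D_\pm(Q\|P)$, where until Step 4 the sign is that of $q_1-p_1$. Then $D=K+H_0+H_1$. The test function equal to $a_i$ on $A_i$ shows that $K\le D_\pm$, and Part 1 of Lemma \ref{lem:PB} gives $\psi(n_i,m_i)\le H_i/q_i$. Differentiation yields
\begin{equation}\label{Gamma}
\Gamma(Q,P):=k'(1)=\sum_{i=0,1}\big(q_ia_in_i-(q_i-p_i)m_i\big)=\sum_{i=0,1}\big(m_iK_i+q_ia_i(n_i-m_i)\big).
\end{equation}
We show that
\begin{equation}\label{diffineq}
\Gamma(Q,P)\le\left(d+\tfrac52\sqrt d+1\right)D_\pm+\left(\tfrac85\sqrt d+3\right)D .
\end{equation}

\medskip\noindent{\em Step 1: below the threshold.} As $m_0,n_0\le d$, \eqref{A2} gives $|n_0-m_0|\le\sqrt{2dH_0/q_0}$. If $a_0\le0$, then $q_0a_0^2\le2K_0$ by \eqref{A1}. If $a_0>0$, the term $i=0$ of \eqref{Gamma} equals $n_0K_0+(q_0-p_0)(n_0-m_0)$, and $q_0-p_0\le\sqrt{2q_0K_0}$ by \eqref{A2}. In either case
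\begin{equation}\label{S1}
m_0K_0+q_0a_0(n_0-m_0)\le dK_0+2\sqrt{dKH_0}.
\end{equation}

\medskip\noindent{\em Step 2: above the threshold.} Let $L=\log(1/p_0)$. The function
\[
q\mapsto\kl(q,p_1)-(L/p_1)\psi(q,p_1)
\]
vanishes at $0$ and has a double zero at $p_1$. It is concave to the left of the point $1-p_1/L\in(0,p_1)$ and convex to the right, so it is nonnegative. Hence $LK_1\le K$, and since $K_1\le K$, also $\sqrt L\,K_1\le K$.

Let $\lambda=E_PM$. Part 1 of Lemma \ref{lem:PB}, with $P'=P$ and $Q'=P(\cdot|A_0)$, gives $\psi(m_0,\lambda)\le L$. By \eqref{A2}, $(\lambda-d)^+\le\sqrt{2dL}+L$. Part 2 of that lemma and $1+\sqrt2\le5/2$ now give
\begin{equation}\label{S2}
(m_1-d)K_1\le\left(\tfrac52\sqrt d+1\right)K,\quad\mbox{and so}\quad m_1K_1\le r^2K\ \mbox{ with }r=\sqrt d+\tfrac54 .
\end{equation}
Let $b=\min(a_1,1)$, so that $q_1b^2\le3K_1$ by \eqref{A1}. Then
\begin{equation}\label{S3}
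q_1b(n_1-m_1)\le\sqrt{6m_1K_1H_1}+H_1\le r\sqrt{6KH_1}+H_1 .
\end{equation}
Indeed, if $b<0$ we need only consider $n_1<m_1$, and we use the first bound in \eqref{A2}. If $b>0$ we need only consider $n_1>m_1$, and we use the second.

\medskip\noindent{\em Step 3: large values of $a_1$.} We claim that
\begin{equation}\label{S4}
(m_1-d)K_1+q_1(a_1-1)^+(n_1-m_1)\le d(D_\pm-K)+\left(\tfrac52\sqrt d+1\right)K .
\end{equation}
For $a_1\le1$ this follows from \eqref{S2}. Suppose $a_1>1$, so that the sign is $+$, and let $u=(a_1-1)/d$. For $0\le t\le u$, a sample from $P$ is obtained from a sample from $P_{e^t}$ by independently retaining each success with a probability of at least $e^{-t}$. Therefore $p_1\ge e^{-td}P_{e^t}(A)$, and
\[
P_{e^t}(A)\le p_1e^{a_1-1}=q_1/e<1/2 .
\]
Parts 3 and 2 of Lemma \ref{lem:PB} imply that $E_{P_{e^t}}(M-d|A)\le\sqrt d$. At $t=0$ this says $m_1-d\le\sqrt d$, and integration over $t$ gives $\log E_P(e^{u(M-d)}|A)\le u\sqrt d$. Consequently the function
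\[
h=a_0\one_{A_0}+\big(a_1+u(M-d-\sqrt d)\big)\one_{A_1}
\]
satisfies $E_Pe^h\le1$. It is nondecreasing in $M$, because $a_1-u\sqrt d>0>a_0$. So $D_+\ge E_Qh=K+q_1u(n_1-d-\sqrt d)$, and by \eqref{A1},
\[
q_1(a_1-1)(n_1-m_1)\le q_1(a_1-1)(n_1-d)\le d(D_+-K)+\sqrt d\,K_1 .
\]
Adding $(m_1-d)K_1\le\sqrt d\,K_1$ proves \eqref{S4}.

Substituting \eqref{S1}, \eqref{S3} and \eqref{S4} into \eqref{Gamma}, we obtain
\[
\Gamma(Q,P)\le dD_\pm+\left(\tfrac52\sqrt d+1\right)K+r\sqrt K\big(2\sqrt{H_0}+\sqrt{6H_1}\big)+H_1 .
\]
The third term is at most $r\sqrt{10K(H_0+H_1)}\le\frac85rD=(\frac85\sqrt d+2)D$. Since $K\le D_\pm$ and $H_1\le D$, this proves \eqref{diffineq}.

\medskip\noindent{\em Step 4: integration.} Now fix either sign and let $k_\pm(s)=Z_s(Q)\kl_\pm(Q_s(A),P_s(A))$. This function is continuously differentiable. It agrees with $k$ near any $s$ at which $\pm(Q_s(A)-P_s(A))>0$, and at all other $s$ it vanishes together with its derivative. It is bounded on $(0,1]$, because $dQ_s/dP_s$ is bounded uniformly in $s$.

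From $Z_{st}(Q)=Z_s(Q)Z_t(Q_s)$ and $(Q_s)_t=Q_{st}$ we get $sk'(s)=Z_s(Q)\Gamma(Q_s,P_s)$. Also $k_\pm(s)\le Z_s(Q)D_\pm(Q_s\|P_s)$. Applying \eqref{diffineq} to $(Q_s,P_s)$ therefore gives
\[
\big(s^2k_\pm(s)\big)'\le sZ_s(Q)\left\{\left(d+\tfrac52\sqrt d+3\right)D_\pm(Q_s\|P_s)+\left(\tfrac85\sqrt d+3\right)D(Q_s\|P_s)\right\}.
\]
Integration over $(0,1)$ completes the proof. \bbox

\begin{thebibliography}{99}\small
\bibitem{AS} N. Alon and J. Spencer. {\em The Probabilistic Method}. 4th ed., Wiley, 2016.
\bibitem{AB} R. Arratia and P. Baxendale. Bounded size bias coupling: a Gamma function bound, and universal Dickman-function behavior. arXiv:1306.0157.
\bibitem{Bach} S. Bachmann. Concentration for Poisson functionals: component counts in random geometric graphs. arXiv:1506.08191.
\bibitem{BP} S. Bachmann and G. Peccati. Concentration bounds for geometric Poisson functionals: logarithmic Sobolev inequalities revisited. arXiv:1504.03138.
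\bibitem{BGI} J. Bartroff, L. Goldstein and \"U. I\c{s}lak. Bounded size biased couplings, log concave distributions and concentration of measure for occupancy models. arXiv:1402.6769.
\bibitem{CMS} P. Caputo, F. M\"unch and J. Salez. Entropy and curvature: beyond the Peres--Tetali conjecture. arXiv:2401.17148.
\bibitem{CS} P. Caputo and J. Salez. Entropy factorization via curvature. arXiv:2407.13457.
\bibitem{DR} D. Dubhashi and D. Ranjan. Balls and bins: a study in negative dependence. {\em Random Structures Algorithms} 13 (1998), 99--124.
\bibitem{Dup} S. Duppala, G. Z. Li, J. Luque, A. Srinivasan and R. Valieva. Concentration of submodular functions and read-$k$ families under negative dependence. arXiv:2309.05554.
\bibitem{Efron} B. Efron. Increasing properties of P\'olya frequency functions. {\em Ann. Math. Statist.} 36 (1965), 272--279.
\bibitem{ES} P. Erd\H{o}s and H. Sachs. Regul\"are Graphen gegebener Taillenweite mit minimaler Knotenzahl. {\em Wiss. Z. Martin-Luther-Univ. Halle-Wittenberg Math.-Natur. Reihe} 12 (1963), 251--257.
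\bibitem{Finner} H. Finner. A generalization of H\"older's inequality and some probability inequalities. {\em Ann. Probab.} 20 (1992), 1893--1901.
\bibitem{GLSS} D. Gavinsky, S. Lovett, M. Saks and S. Srinivasan. A tail bound for read-$k$ families of functions. arXiv:1205.1478.
\bibitem{GG} S. Ghosh and L. Goldstein. Concentration of measures via size biased couplings. arXiv:0906.3886.
\bibitem{GL} F. Gieringer and G. Last. Concentration inequalities for measures of a Boolean model. arXiv:1703.04971.
\bibitem{JPV} V. Jain, H. T. Pham and T.-D. Vuong. Entropic independence via sparse localization. arXiv:2604.10902.
\bibitem{JS} K. Jogdeo and S. M. Samuels. Monotone convergence of binomial probabilities and a generalization of Ramanujan's equation. {\em Ann. Math. Statist.} 39 (1968), 1191--1195.
\bibitem{KKS} T. Kaufman, R. Kyng and F. Sold\'a. Scalar and matrix Chernoff bounds from $\ell_\infty$-independence. arXiv:2111.02177.
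\bibitem{MR} C. McDiarmid and B. Reed. Concentration for self-bounding functions and an inequality of Talagrand. {\em Random Structures Algorithms} 29 (2006), 549--557.
\bibitem{SSV} M. Saks, A. Srinivasan and R. Valieva. Concentration from product moments via an additional element of randomness. arXiv:2608.04125.
\end{thebibliography}

\end{document}
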